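\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\db}[1]{{\mathbf D}^b({#1})}
\newcommand{\dsing}[1]{{\mathbf D}_{Sg}({#1})}
\newcommand{\dsingq}[1]{{\mathbf D}'_{Sg}({#1})}
\newcommand{\perf}[1]{\mathfrak{Perf}({#1})}
\newcommand{\Hhom}{{\mathbb H}\mathrm{om}}
\newcommand{\ove}{\overline}
\newcommand{\lto}{\longrightarrow}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bL}{{\mathbf L}}
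\newcommand{\bR}{{\mathbf R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}

\title[Categories of singularities and D-branes via left inverses]
{Triangulated categories of singularities and D-branes via left inverse functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

The purpose of this paper is to give a short proof of Orlov's theorem
\cite[Th.~3.9]{Or1} on D-branes in Landau-Ginzburg models. The same method
proves the other main result of that paper, Kn\"orrer periodicity for
schemes \cite[Th.~2.1]{Or1}.

Let $W$ be a flat function on a regular affine scheme $X$, with zero fiber
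$X_0$. The D-branes of type B are the matrix factorizations of $W$, and they
form a triangulated category $DB_0(W)$. Orlov's theorem says that taking
cokernels gives an exact equivalence
$$
F: DB_0(W)\lto \dsing{X_0}=\db{\coh(X_0)}/\perf{X_0}.
$$
Essential surjectivity is an easy syzygy argument, which goes back to Eisenbud
\cite{Ei}. The work lies in full faithfulness, because morphisms in a quotient
category are hard to control.

In \cite{Or1} these morphisms are calculated with the help of duality on
Gorenstein schemes, and in \cite{Or3} with the help of periodic resolutions.
Another route combines the theorem of Buchweitz \cite{Bu} with a comparison
between matrix factorizations and maximal Cohen-Macaulay modules or totally
acyclic complexes. There one has to lift maps and homotopies and make them
periodic (see \cite{BJ} and the recent lectures \cite[\S5.2]{Bo}). The closest
work to ours is that of Efimov and Positselski \cite{EP}, who prove a more
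general theorem. Following Lin and Pomerleano \cite{LP}, they use a functor $G$
in the opposite direction, which folds a complex into its even and odd parts.
They extend $F$ to a derived functor on coherent factorizations, examine both
compositions, and show separately that coherent and locally free factorizations
give the same category.

Our observation is that one composition is enough, namely the obvious one.
\emph{An essentially surjective functor that has an exact left inverse is an
equivalence} (Lemma~\ref{left}). Indeed, such a left inverse is automatically
full and kills no nonzero object, and an exact functor with these two
properties is faithful. The last implication is a well-known argument of
Rickard \cite[proof of Th.~2.1]{Ri} (see also \cite[Lemma~2.1]{COS}). In
\cite{Or1,Or3} it is applied to $F$, for which the two properties make up most
of the proof. We apply it to $G$, for which they are formal. As a result, the
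proof of Orlov's theorem (Theorem~\ref{branes}) involves no calculation of
morphisms in $\dsing{X_0}$, no duality or Cohen-Macaulay modules, no periodic
resolutions, and no lifting of homotopies. The exactness of $F$ comes out as
part of the conclusion.

Kn\"orrer periodicity compares the zero fibers of $f$ on $X$ and of $f+xy$ on
$X\times\bA^2$. The local case is due to Kn\"orrer \cite{Kn}. The proofs for
schemes in \cite{Or1,Or2} pass to a partial compactification and use the
locality of $\mathbf D_{Sg}$, Grothendieck duality, and semiorthogonal
decompositions; see \cite{PS} for a version with a blow-up. For isolated
singularities there is also a proof by compact generators \cite[\S5.3]{Dy}. Our
proof (Theorem~\ref{knorrer}) uses none of these tools. A left inverse is
obtained by setting $y=0$ and forgetting the action of $x$, which is a sheaf
version of the functor in \cite[\S3.4]{HHP} and \cite{DM}. Essential
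surjectivity comes from one short exact sequence
(Proposition~\ref{sequence}).

We take for granted only basic facts on triangulated categories and coherent
sheaves. Sections 2 and 3 are independent of each other. Section 3 needs only
\S1.1 and the triangle (\ref{syz}).

\section{Singularities and triangulated categories}

\subsection{Left inverses and localizations}

Both proofs are based on the following lemma.

\begin{lemma}\label{left}
Let $\cC,\cD,\cT$ be triangulated categories and let $F:\cC\to\cD$ be an
essentially surjective additive functor. Suppose that $G:\cD\to\cT$ is an exact
functor and that $GF$ is isomorphic to a fully faithful exact functor $J$. Then
$F$ is an exact equivalence.
\end{lemma}

\begin{proof}
Up to isomorphism, every object of $\cD$ has the form $FP$. Since $GF$ is full,
$G$ is full. If $GFP=0$, then $P=0$ and hence $FP=0$. Thus $G$ kills no nonzero
object. Applying this to cones, we see that $G$ reflects isomorphisms.

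Suppose that $Gu=0$, and take an exact triangle
$M\xrightarrow{u}N\xrightarrow{v}C\to M[1]$. Then $Gv$ is a split monomorphism.
As $G$ is full, there is $r:C\to N$ with $G(rv)=\id$. Hence $rv$ is invertible,
and $rvu=0$ gives $u=0$.

So $G$ is fully faithful, and $G$ and $J$ are exact equivalences onto the same
triangulated subcategory of $\cT$. Therefore $F\cong G^{-1}J$ is an exact
equivalence.
\end{proof}

The functors $J$ will come from a standard criterion of Verdier \cite{Ve}.
Recall that a morphism in a quotient $\cD/\cN$ is a fraction $s^{-1}g$, where
the cone of $s$ lies in $\cN$. It is zero if and only if $g$ factors through an
object of $\cN$.

\begin{lemma}\label{verdier}
Let $\cD',\cN$ and $\cN'\subset\cD'\cap\cN$ be full triangulated subcategories
of $\cD$. Assume that every morphism $L\to C$ with $L\in\cN$ and $C\in\cD'$
factors through an object of $\cN'$, or that every morphism $C\to L$ does. Then
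the functor $\cD'/\cN'\to\cD/\cN$ is fully faithful.
\end{lemma}

\begin{proof}
The two cases are dual, so consider the first. A morphism of $\cD'$ that factors
through $\cN$ factors through $\cN'$, which gives faithfulness. Now take a
fraction $s^{-1}g$ between objects of $\cD'$, with an exact triangle
$L\to C\xrightarrow{s}E\to L[1]$ and $L\in\cN$. Factor $L\to C$ through
$L'\in\cN'$, and let $s':C\to E'$ be the map to a cone of $L'\to C$ in $\cD'$.
Then $s'=rs$ for some $r$. So $s^{-1}g={s'}^{-1}(rg)$ comes from $\cD'/\cN'$.
\end{proof}

\subsection{Triangulated categories of singularities}

Let $V$ be a separated noetherian scheme on which every coherent sheaf is a
quotient of a vector bundle. Every separated regular noetherian scheme has this
property \cite[Exp.~II]{Il}, and it passes to noetherian schemes that are
affine over $V$. This covers all the schemes we shall meet.

An object of $\db{\coh(V)}$ is {\sf perfect} if it is isomorphic to a bounded
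complex of vector bundles. This condition is local on $V$, and it always holds
if $V$ is regular. The functor $\db{\coh(V)}\to\db{\Qcoh(V)}$ is fully faithful.
For these facts see \cite[Exp.~I,~II]{Il}. The {\sf triangulated category of
singularities} is the quotient by the perfect objects,
$$
\dsing{V}=\db{\coh(V)}/\perf{V}.
$$

Let $E^{\cdot}$ be a bounded above resolution of $C\in\db{\coh(V)}$ by vector
bundles, and let $\Omega_n\subset E^{-n}$ be the image of the differential. For
all large $n$ the brutal truncation gives an exact triangle
\begin{equation}\label{syz}
\sigma^{\ge -n}E^{\cdot}\lto C\lto \Omega_n[n+1]\lto
(\sigma^{\ge -n}E^{\cdot})[1]
\end{equation}
whose first term is perfect. Hence \emph{every object of $\dsing{V}$ is
isomorphic to a shift of a coherent subsheaf of a vector bundle.}

For Kn\"orrer periodicity we also need quasi-coherent sheaves. Call such a sheaf
{\sf locally projective} if its sections over every affine open subset form a
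projective module. Let $\cL\subset\db{\Qcoh(V)}$ be the triangulated subcategory
generated by these sheaves, and put $\dsingq{V}=\db{\Qcoh(V)}/\cL$. The next
lemma and its proof are adapted from \cite[Prop.~1.13]{Or1}.

\begin{lemma}\label{big}
The natural functor $\dsing{V}\to\dsingq{V}$ is fully faithful.
\end{lemma}

\begin{proof}
Cover $V$ by $r$ affine open subsets. The \v{C}ech resolution of a
quasi-coherent sheaf $N$ has $r$ terms. They are finite sums of sheaves
$j_*j^*N$, where $j$ is the embedding of an affine open subset, so that $j_*$ is
exact. If $P$ is locally projective, then
$\Ext^i(P,j_*j^*N)=\Ext^i(j^*P,j^*N)=0$ for $i>0$. Therefore $\Ext^i(P,N)=0$
for all $N$ and all $i\ge r$.

It follows that for $L\in\cL$ and $C\in\db{\coh(V)}$ we have
$\Hom(L,\Omega_n[n+1])=0$ when $n$ is large. By (\ref{syz}), every morphism
$L\to C$ factors through a perfect complex, and Lemma~\ref{verdier} applies.
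\end{proof}

\section{Kn\"orrer periodicity}

Let $X$ be a separated regular noetherian scheme, and let $f$ be a function on
$X$ that is not a zero divisor in $\cO_X$, for example a flat morphism to
$\bA^1$. Let $X_0\subset X$ and $Y_0\subset X\times\bA^2$ be the zero schemes of
$f$ and $f+xy$. The equation $x=0$ defines a subscheme $Z\cong X_0\times\bA^1$
of $Y_0$. Denote the embedding by $i:Z\to Y_0$ and the projection by
$q:Z\to X_0$. In this section we prove the following theorem.

\begin{theorem}[{\cite[Th.~2.1]{Or1}}]\label{knorrer}
The functor $\Phi=\bR i_*q^*:\db{\coh(X_0)}\to\db{\coh(Y_0)}$ induces an exact
equivalence $\ove{\Phi}:\dsing{X_0}\to\dsing{Y_0}$.
\end{theorem}

All these schemes are affine over $X$, so we regard sheaves on them as sheaves
of modules on $X$. In particular, $X\times\bA^1$ and $Y_0$ correspond to the
algebras
$$
S=\cO_X[x]\qquad\text{and}\qquad R=S[y]/(f+xy).
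$$
For a sheaf $N$ we write $N[y]$ for the sheaf of polynomials in $y$ with
coefficients in $N$. Then $\Phi$ is given termwise by $N\mapsto N[y]$, with $x$
acting by zero.

The element $x$ is not a zero divisor in $R$. Indeed, if $xa=(f+xy)b$ in $S[y]$,
then $fb\equiv0\pmod x$, so $x$ divides $b$ and $f+xy$ divides $a$. By symmetry,
$y$ is not a zero divisor either. Thus $\Phi(\cO_{X_0})=R/xR$ is perfect. Since
perfectness is local, $\Phi$ preserves perfect complexes, and the exact functor
$\ove{\Phi}$ is defined.

\begin{lemma}\label{psi}
There is an exact functor $\ove{\Psi}:\dsing{Y_0}\to\dsingq{X_0}$ such that
$\ove{\Psi}\,\ove{\Phi}$ is isomorphic to the natural functor
$\dsing{X_0}\to\dsingq{X_0}$.
\end{lemma}

\begin{proof}
The algebra $R/yR=\cO_{X_0}[x]$ has Tor-dimension at most one over $R$. Taking
the derived tensor product with it and forgetting the action of $x$, we get an
exact functor
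$$
\Psi:\db{\coh(Y_0)}\lto\db{\Qcoh(X_0)},\qquad
\Psi(C)=C\otimes^{\bL}_R R/yR .
$$
A projective module over a polynomial ring is projective over the ring of
coefficients. Hence $\Psi$ takes vector bundles to locally projective sheaves,
and it induces a functor $\ove{\Psi}$ on the quotients. Multiplication by $y$ on
$N[y]$ is injective with cokernel $N$. So $\Psi\Phi$ can be calculated termwise,
and it is the inclusion of $\db{\coh(X_0)}$ in $\db{\Qcoh(X_0)}$.
\end{proof}

\begin{proposition}\label{sequence}
Let $M$ be a coherent sheaf on $Y_0$ on which $x$ acts injectively. Then there
is an exact sequence of coherent sheaves
$$
0\lto\Phi(N)\lto T\lto M\lto 0,
$$
where $N$ is a coherent sheaf on $X_0$ and $T$ is perfect.
\end{proposition}

\begin{proof}
Denote the action of $y$ on $M$ by $\eta$, so that $f=-x\eta$ on $M$. As $X$ is
noetherian, there is a coherent $S$-submodule $M_0\subset M$ that generates $M$
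over $R$. The coherent $S$-modules
$$
M_n=M_0+\eta M_0+\dots+\eta^nM_0
$$
exhaust $M$, and $xM_n\subset M_{n-1}$ for $n\ge1$. The maps
$\eta:M_n/M_{n-1}\to M_{n+1}/M_n$ are surjective. Since $M_1/M_0$ is noetherian,
there is $m\ge 1$ such that they are bijective for all $n\ge m$.

Consider the increasing sequence of two-term complexes of $S[y]$-modules
$$
K_n=\bigl\{M_{n-1}[y]\xrightarrow{\;y-\eta\;}M_n[y]\bigr\}.
$$
Their union $\{M[y]\xrightarrow{y-\eta}M[y]\}$ is a resolution of $M$, as
division with remainder by $y-\eta$ shows. (It is the characteristic sequence of
$\eta$, familiar from $K$-theory \cite[Ch.~XII]{Ba}.) The quotient $K_{n+1}/K_n$
has differential $-\eta$, so it is acyclic for $n\ge m$. Hence $K_m$ is already
a resolution of $M$.

Now multiplication by $f+xy=(y-\eta)x$ on $M_m[y]$ is the composition of two
injections
$$
M_m[y]\xrightarrow{\;x\;}M_{m-1}[y]\xrightarrow{\;y-\eta\;}M_m[y].
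$$
The three cokernels form an exact sequence of $R$-modules
$$
0\lto (M_{m-1}/xM_m)[y]\lto M_m\otimes_S R\lto M\lto 0.
$$
The coherent $S$-module $N=M_{m-1}/xM_m$ is annihilated by $x$. It is also
annihilated by $f$, because $fM_{m-1}=x\eta M_{m-1}\subset xM_m$. Thus $N$ is a
coherent sheaf on $X_0$, and the first term is $\Phi(N)$.

The $S$-module $R$ has the flat resolution $\{S[y]\xrightarrow{f+xy}S[y]\}$, and
$f+xy$ is injective on $M_m[y]$. Therefore the middle term is
$M_m\otimes^{\bL}_S R$. This is the derived inverse image of a coherent sheaf on
the regular scheme $X\times\bA^1$, so it is perfect.
\end{proof}

\begin{proof}[Proof of Theorem \ref{knorrer}]
By (\ref{syz}), every object of $\dsing{Y_0}$ is isomorphic to some $M[n]$,
where $M$ is a coherent subsheaf of a vector bundle. Then $x$ acts injectively
on $M$, and Proposition~\ref{sequence} gives $M[n]\cong\ove{\Phi}(N[n+1])$. So
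$\ove{\Phi}$ is essentially surjective. By Lemmas~\ref{psi} and~\ref{big}, we
can apply Lemma~\ref{left} with $G=\ove{\Psi}$.
\end{proof}

\section{D-branes of type B in Landau-Ginzburg models}

\subsection{Categories of pairs}

Let $X=\Spec(A)$, where $A$ is a regular noetherian ring. Let $W\in A$ be an
element that is not a zero divisor, for example a flat morphism $X\to\bA^1$. Put
$B=A/WA$ and $X_0=\Spec(B)$.

A {\sf pair} $\ove{M}$ consists of finitely generated $A$-modules $M_1,M_0$ and
maps $m_1:M_1\to M_0$ and $m_0:M_0\to M_1$ such that $m_0m_1=W$ and $m_1m_0=W$.
It is a {\sf matrix factorization} if both modules are projective. In that case
both maps are injective, because $W$ is not a zero divisor.

For two pairs there is a $\mathbb Z/2$-graded complex
$$
\Hhom(\ove{M},\ove{N})=\bigoplus_{i,j}\Hom_A(M_i,N_j),\qquad
Du=n\circ u-(-1)^{\deg u}\,u\circ m .
$$
Its even cycles are the morphisms of pairs, and its even boundaries are the
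null-homotopic morphisms. The homotopy category $\cK$ of pairs is triangulated
in the same way as the homotopy category of complexes (see
\cite[\S1.2]{EP}). The translation interchanges the two modules and changes the
signs of the maps. The cone of $u:\ove{M}\to\ove{N}$ is
$\ove{N}\oplus\ove{M}[1]$ with the maps
$\left(\begin{smallmatrix}n&u\\0&-m\end{smallmatrix}\right)$. The category of
B-branes $DB_0(W)$ is the full triangulated subcategory of $\cK$ formed by the
matrix factorizations.

Let $\cA\subset\cK$ be the right orthogonal to $DB_0(W)$. It consists of the
pairs $\ove{M}$ such that $\Hhom(\ove{P},\ove{M})$ is acyclic for every matrix
factorization $\ove{P}$. By Lemma~\ref{verdier} with $\cN'=0$, the natural exact
functor
$$
J:DB_0(W)\lto\cK/\cA
$$
is fully faithful. We need only one more fact about this quotient.

\begin{lemma}\label{cancel}
Let $0\to\ove{L}\to\ove{M}\to\ove{N}\to0$ be a componentwise exact sequence of
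pairs. If one of the two maps of $\ove{L}$ is bijective, then
$\ove{M}\to\ove{N}$ is an isomorphism in $\cK/\cA$.
\end{lemma}

\begin{proof}
The inverse of the bijective map is a contracting homotopy for $\ove{L}$. For a
matrix factorization $\ove{P}$ the functor $\Hhom(\ove{P},-)$ is exact, because
the $P_i$ are projective. Hence
$\Hhom(\ove{P},\ove{M})\to\Hhom(\ove{P},\ove{N})$ is a quasi-isomorphism. This
means that the cone of $\ove{M}\to\ove{N}$ lies in $\cA$.
\end{proof}

\subsection{Categories of pairs and categories of singularities}

For a matrix factorization $\ove{P}$, the module $\Cok\ove{P}=\Coker p_1$ is
annihilated by $W=p_1p_0$, so it is a $B$-module. If $u:\ove{P}\to\ove{Q}$ is
null-homotopic, say $u_0=tp_0+q_1s$, then $\Cok u$ is the composition
$$
\Cok\ove{P}\xrightarrow{\;p_0\;}P_1/WP_1\xrightarrow{\;t\;}\Cok\ove{Q},
$$
which passes through a projective $B$-module. Thus $\Cok$ defines an additive
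functor
$$
F:DB_0(W)\lto\dsing{X_0}.
$$

\begin{lemma}\label{fold}
There is an exact functor $G:\dsing{X_0}\to\cK/\cA$ such that $GF\cong J$.
\end{lemma}

\begin{proof}
Let $C^{\cdot}$ be a bounded complex of finitely generated $B$-modules. Both
$d^2$ and $W$ vanish on it, so the differential makes
$$
G(C^{\cdot})=\bigl(C^{\mathrm{odd}}\rightleftarrows C^{\mathrm{even}}\bigr)
$$
into a pair. This construction respects homotopies, translations and cones. It
therefore gives an exact functor from the homotopy category of such complexes
to $\cK/\cA$.

Let $C^{\cdot}$ be acyclic, with leftmost nonzero term $C^a$. It has the
subcomplex $\{C^a\xrightarrow{\sim}dC^a\}$, and the quotient is a shorter
acyclic complex. By Lemma~\ref{cancel} and induction on the length,
$G(C^{\cdot})\cong0$. So $G$ descends to $\db{\coh(X_0)}$.

For a matrix factorization $\ove{P}$ there is a functorial exact sequence of
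pairs
\begin{equation}\label{unit}
0\lto\bigl(P_1\rightleftarrows p_1P_1\bigr)\lto\ove{P}\lto
\bigl(0\rightleftarrows\Cok\ove{P}\bigr)\lto0 .
\end{equation}
The map $P_1\to p_1P_1$ is bijective, so Lemma~\ref{cancel} gives a natural
isomorphism $J\ove{P}\cong G(\Cok\ove{P})$.

Apply this to the contractible factorization with $P_1=P_0=A$, $p_1=W$ and
$p_0=\id$. We get $G(B)\cong0$. Hence $G$ kills all finitely generated projective
$B$-modules, and so all perfect complexes. Therefore $G$ descends to
$\dsing{X_0}$, and $GF\cong J$.
\end{proof}

\begin{lemma}\label{dense}
The functor $F$ is essentially surjective.
\end{lemma}

\begin{proof}
The exact sequence
$$
0\lto\Coker p_1\xrightarrow{\;p_0\;}P_1/WP_1\lto\Coker p_0\lto0
$$
shows that $F(\ove{P}[1])\cong(F\ove{P})[1]$. So the essential image of $F$ is
closed under shifts in both directions. By (\ref{syz}), it is enough to show
that it contains every finitely generated $B$-module $N$.

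Since $A$ is regular, the projective dimension $\pd_AN$ is finite. Take an exact
sequence $0\to N'\to B^r\to N\to0$. Then $N\cong N'[1]$ in $\dsing{X_0}$, and
$\pd_AN'\le\max(1,\pd_AN-1)$ because $\pd_AB\le1$. Repeating this step, we may
assume that $N$ has a resolution
$$
0\lto P_1\xrightarrow{\;p_1\;}P_0\lto N\lto0
$$
by finitely generated projective $A$-modules. As $WN=0$, there is
$p_0:P_0\to P_1$ with $p_1p_0=W$. As $p_1$ is injective, we also have
$p_0p_1=W$. Thus $N\cong F\ove{P}$.
\end{proof}

\begin{theorem}[{\cite[Th.~3.9]{Or1}}]\label{branes}
The cokernel functor $F$ is an equivalence of triangulated categories from
$DB_0(W)$ to $\dsing{X_0}$.
\end{theorem}

\begin{proof}
Lemmas~\ref{fold} and~\ref{dense} are the hypotheses of Lemma~\ref{left}.
\end{proof}

Suppose now that $X$ is defined over a field $k$ and that $W:X\to\bA^1$ is flat.
For $w\in k$ put $DB_w(W)=DB_0(W-w)$, and let $X_w$ be the fiber over $w$.

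\begin{corollary}
The category of B-branes $DB(W)=\prod_w DB_w(W)$ is equivalent to
$\prod_w\dsing{X_w}$, and also to the category $DB(W+xy)$ on $X\times\bA^2$. If
$X$ is a smooth variety in characteristic zero, only finitely many factors are
nonzero.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{branes} to $W-w$ and to $W-w+xy$, and Theorem~\ref{knorrer}
to $f=W-w$. For the last assertion, all but finitely many fibers are regular by
generic smoothness \cite[III, Cor.~10.7]{H}.
\end{proof}

\subsection{A simple calculation}

The proof did not require any morphisms to be calculated, but it gives a way to
find them. Applying $\Hhom(\ove{P},-)$ to the sequence (\ref{unit}) for
$\ove{Q}$, we obtain
$$
\Hom_{\dsing{X_0}}(\Cok\ove{P},\Cok\ove{Q})\cong H^0\Hhom(\ove{P},\ove{Q})
\cong H^0\Hhom\bigl(\ove{P},\,(0\rightleftarrows\Cok\ove{Q})\bigr).
$$
For example, let $A=k[z]$ and $W=z^n$. For $0<\mu<n$ the module
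$V_\mu=A/z^\mu A$ is the cokernel of the factorization $(z^\mu,z^{n-\mu})$.
Hence
$$
\Hom_{\dsing{X_0}}(V_\mu,V_\nu)\cong
\Ker(z^\mu:V_\nu\to V_\nu)\big/z^{n-\mu}V_\nu .
$$
This space has dimension $\min(\mu,\nu,n-\mu,n-\nu)$, in agreement with
\cite[\S3.3]{Or1}.

\end{document}
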